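\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Ten rational points on a genus 2 curve, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
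Betts, Duque-Rosero, Hashimoto and Spelier used local heights and quadratic Chabauty to show that a certain genus $2$ curve of Mordell--Weil rank $2$ has exactly ten rational points. We give a short proof that needs no computer. It consists of a $2$-isogeny descent over a cubic field and the calculation of one elliptic logarithm modulo $3$. We also shorten the proofs of two general theorems behind their local heights algorithm.
\end{abstract}

\maketitle

\section{Introduction}

The Chabauty--Coleman method for finding the rational points on a curve generally fails once the Mordell--Weil rank reaches the genus. Quadratic Chabauty \cite{BD} can go further, provided that one knows the local heights at the primes of bad reduction. Betts, Duque-Rosero, Hashimoto and Spelier \cite{BDHS} give an algorithm for these heights, and their paper culminates in the following result \cite[Theorem~1]{BDHS}. Our main purpose is to prove it by hand.

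\begin{ithm}[cf.\ \S\ref{ss:points}]\label{thm:main}
The smooth projective curve
\[
X\colon y^2=x^6+\tfrac{18}5x^4+\tfrac65x^3+\tfrac95x^2+\tfrac65x+\tfrac15
\]
has exactly ten rational points, two above each of $x=\infty,\,1,\,-\frac12,\,-\frac13,\,-\frac15$.
\end{ithm}

We know of two earlier proofs, both by machine. The one in \cite{BDHS} computes a correspondence on $X$, its action on de Rham cohomology, and the local heights at $3$ and $5$. It then runs quadratic Chabauty at $53$ and a Mordell--Weil sieve at six further primes. The second proof is the closest to ours. As reported in \cite[\S7.6]{BDHS}, M\"uller noticed that the sextic has small Galois group, and Stoll wrote code which finds $X(\Q)$ by the elliptic curve Chabauty method of Flynn--Wetherell and Bruin \cite{FW,Bruin}. We have not seen that code, and it may well use the same elliptic curves as we do.

We take from that method the passage to elliptic curves over a number field. We then work at the prime $3$, although it is ramified and of additive reduction. There the relevant twists all have the same logarithm, and linear independence can be read off from valuations. As a result we need no Mordell--Weil generators, no saturation and no sieve. The proof has three steps.
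\begin{enumerate}
\item Each pair of opposite rational points gives a point on one of three quadratic twists of an elliptic curve over the cubic field of discriminant $-135$. The twists receive $2$, $2$ and $1$ of the five known pairs (Proposition~\ref{prop:twists}).
\item The twists have rank at most $2$, $2$ and $1$, respectively (Proposition~\ref{prop:ranks}).
\item A further pair would give a point independent of the known ones on its twist, and so exceed the rank bound (Proposition~\ref{prop:independence}).
\end{enumerate}
The idea of counting points on twists by proving them independent is due to Stoll \cite{Stoll06}, who also developed a Chabauty method without generators \cite{Stoll15}. We use no theorem from these papers. Beyond basic algebraic number theory, we quote only descent via $2$-isogeny and the formal logarithm, both from \cite{Silverman}.

\smallskip
Our proof of Theorem~\ref{thm:main} does not use the local heights algorithm. That algorithm is of interest in its own right, so we add short proofs of the two results on general curves which justify it \cite[Theorems~2 and~4]{BDHS}. Its other ingredients, such as the semistable covering of a hyperelliptic curve, are not revisited here.

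\begin{ithm}[Push--pull compatibility, cf.\ \S\ref{ss:pushpull}]\label{thm:pushpull}
Pullback and pushforward along a finite morphism of smooth projective curves over $\C_\ell$ preserve the monodromy filtration on $\rH^1_\dR$ and commute with the Coleman--Iovita isomorphism.
\end{ithm}

\begin{ithm}[Norms and traces, cf.\ \S\ref{ss:bounds}]\label{thm:bounds}
Let $Y/\C_\ell$ be a smooth projective curve with reduction graph $\Gamma$, and let $Z\subset Y\times Y$ be an effective correspondence of degrees $d_1,d_2$. Then $Z_*$ has operator norm at most $\sqrt{d_1d_2}$ on $\rH_1(\Gamma,\mathbb{R})$, and $|\tr_v(Z)|\le 2g(v)\sqrt{d_1d_2}$ at each vertex $v$ of genus $g(v)$.
\end{ithm}

The trace bound in \cite{BDHS} has $\max\{d_1,d_2\}$ in place of $\sqrt{d_1d_2}$. An \'etale analogue of Theorem~\ref{thm:pushpull} was proved by Imai and Tsushima \cite{IT}.

\smallskip
Sections~\ref{sec:field}, \ref{sec:ranks} and~\ref{sec:independence} carry out the three steps above, and contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:CI}, which is independent of them, proves Theorems~\ref{thm:pushpull} and~\ref{thm:bounds}.

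\section{A cubic field and three elliptic curves}\label{sec:field}

We begin by changing coordinates. The equation of $X$ is $5y^2=(x^3+3x+1)(5x^3+3x+1)$. With $s=-1-1/x$ and $w=y/x^3$ it becomes
\[
5w^2=F(s)G(s),\qquad F(s)=s^3-3s-3,\quad G(s)=s^3-3s-7.
\]
No rational point has $s=\infty$, since $5$ is not a square. None has $w=0$, since $F$ and $G$ are irreducible modulo $2$. So Theorem~\ref{thm:main} says that the set
\[
S=\{s\in\Q: F(s)G(s)\in5\Q^{\times2}\}
\]
equals $\{-1,-2,1,2,4\}$. These five numbers do lie in $S$: the values of $FG$ are $5$, $45$, $45$, $5$ and $5\cdot21^2$. From now on, $x$ and $y$ denote coordinates on elliptic curves.

\subsection{The cubic field}

Let $\alpha\approx2.1$ be the only real root of $F$, and let $K=\Q(\alpha)\subset\mathbb{R}$. Put
\[
\eta=\alpha+1,\qquad\pi=\alpha+2,\qquad\rho=\alpha-1,\qquad\beta=\alpha^2-2.
\]
The elements $\eta,\alpha,\pi,\rho$ are positive, with norms $1,3,5,5$. Since $F(s)+1=(s+1)^2(s-2)$ and $F(s)+5=(s-1)^2(s+2)$, we have
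\begin{equation}\label{eq:relations}
\alpha^3=3\eta,\quad \alpha-2=\eta^{-2},\quad \pi\rho^2=5,\quad \beta-\alpha=\eta^{-1},\quad \beta+1=\eta\rho.
\end{equation}
Hence $G(\beta)=(\beta+1)^2(\beta-2)-5=0$, and so $F(\beta)=4$.

The polynomial $F$ has discriminant $-3^3\cdot5$ and is Eisenstein at $3$, so $\Z[\alpha]$ is the ring of integers. The Minkowski bound is less than $4$, the prime $2$ is inert, and $(3)=(\alpha)^3$. Thus $K$ has class number $1$. The unit group has rank $1$, and the positive unit $\eta\equiv2\pmod\rho$ is not a square modulo $\rho$. Therefore $-1$ and $\eta$ generate the units modulo squares. We write $\sim$ for equality in $K^\times/K^{\times2}$, and $\langle\,\cdots\rangle$ for subgroups of this group.

\subsection{The elliptic curves}

For $D\in K^\times$, consider the curve
\[
E_D\colon Dy^2=xg(x),\qquad g(x)=x^2-3\beta x+12\rho.
\]
It is an elliptic curve, since the discriminant of $g$ is
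\[
\Delta=9\beta^2-48\rho=-3(3\alpha^2+7\alpha-28)=-3\pi(\alpha-2)^3=-3\pi\eta^{-6}.
\]
We have an identity of quadratic polynomials in $s$:
\[
16(s-\alpha)^2-12\beta(s-\alpha)(s-\beta)+12\rho(s-\beta)^2=4\eta^{-3}F(s)/(s-\alpha).
\]
Indeed, both sides equal $12\rho\eta^{-2}$ at $s=\alpha$ and $16\eta^{-2}$ at $s=\beta$, and both have leading coefficient $4(1-3\eta^{-1})=4\eta^{-3}$. It follows that
\begin{equation}\label{eq:xs}
x_s=\frac{4(s-\alpha)}{s-\beta}\qquad\text{satisfies}\qquad x_s\,g(x_s)=\frac{16F(s)}{\eta^3(s-\beta)^3}.
\end{equation}

\begin{definition}
Put $\delta(s)=\eta F(s)(s-\beta)$ and $S_D=\{s\in S:\delta(s)\sim D\}$. For $s\in S_D$, let $P_s\in E_D(K)$ be a point with $x$-coordinate $x_s$. It exists by \eqref{eq:xs}, and is unique up to sign.
\end{definition}

\begin{proposition}\label{prop:twists}
We have $S=S_\rho\cup S_{\eta\pi}\cup S_\pi$. Moreover $-1,4\in S_\rho$, $\pm2\in S_{\eta\pi}$ and $1\in S_\pi$.
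\end{proposition}

\begin{proof}
The second assertion follows from $5\sim\pi$ and the values
\[
\delta(-1)=\eta^2\rho,\quad\delta(4)=49\alpha^2\rho,\quad\delta(2)=\pi/\eta,\quad\delta(-2)=5\eta\alpha^2,\quad\delta(1)=5\alpha^2,
\]
which come from \eqref{eq:relations}.

For the first, let $s\in S$, and let $v$ be the valuation at a prime of $K$ not dividing $15$. If $v(s)<0$ then $v(\delta(s))=4v(s)$. Otherwise $F(s)$, $s-\beta$ and $G(s)/(s-\beta)$ are $v$-integral. At most one of them is a non-unit, because $F-G=4$, $F$ has no root in $\F_2$, and $G$ has discriminant $-3^5\cdot5$. Their product has even valuation, so each of them does. Thus $v(\delta(s))$ is even in both cases, and $\delta(s)\in\langle-1,\eta,\alpha,\pi,\rho\rangle$. The norm of $\delta(s)$ is $F(s)^3G(s)\in5\Q^{\times2}$, which leaves the classes $\pi$, $\eta\pi$, $\rho$ and $\eta\rho$.

Suppose that $\delta(s)\sim\eta\rho$. Rational numbers have even valuation at $\rho$, so $s-\beta$ has odd valuation there, and this valuation must be positive. Then $s\equiv-1\pmod5$, and $\delta(s)\equiv\delta(-1)=\eta^2\rho\pmod{\rho^2}$. This makes $\eta$ a square modulo $\rho$, which it is not.
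\end{proof}

\section{The rank bounds}\label{sec:ranks}

In this section and the next, $D$ is one of $\rho$, $\eta\pi$ and $\pi$. Our goal here is the following.

\begin{proposition}\label{prop:ranks}
The groups $E_\rho(K)$, $E_{\eta\pi}(K)$ and $E_\pi(K)$ have rank at most $2$, $2$ and $1$, respectively.
\end{proposition}

\subsection{Descent via 2-isogeny}

We first recall the standard descent.

\begin{theorem}[{\cite[Proposition~X.4.9]{Silverman}, cf.\ \cite[Chapter~III]{ST}}]\label{thm:descent}
Let $E\colon y^2=x(x^2+Ax+B)$ be an elliptic curve over a number field $K$, with $A$ and $B$ integral. The map $E(K)\to K^\times/K^{\times2}$ sending $O$ to $1$, $(0,0)$ to $B$, and any other point to its $x$-coordinate is a homomorphism. Its image $T$ consists of classes of even valuation at all primes not dividing $B$. If $T'$ is the corresponding image for $E'\colon y^2=x(x^2-2Ax+A^2-4B)$, then
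\[
\rank E(K)=\dim_{\F_2}T+\dim_{\F_2}T'-2.
\]
\end{theorem}

In the coordinates $(Dx,D^2y)$, the curve $E_D$ has this form, with $B=12\rho D^2$ and $A^2-4B=\Delta D^2$. The isogenous curve is
\[
E'_D\colon Dy^2=xh(x),\qquad h(x)=(x+3\beta)^2-48\rho.
\]
Neither $g$ nor $h$ has a root in $K$. So an affine point $(x,y)$ of $E_D$ or $E'_D$ has class $g(x)$ or $h(x)$, respectively, and this is also the class of $Dx$ if $x\neq0$.

The classes $3\rho\in T$ and $\Delta\in T'$ have odd valuation at $\alpha$. Hence the subgroups $T_0\subset T$ and $T'_0\subset T'$ of classes with even valuation at $\alpha$ have index $2$, and
\begin{equation}\label{eq:rank}
\rank E_D(K)=\dim T_0+\dim T_0'.
\end{equation}

\begin{lemma}\label{lem:odd}
We have $T_0\subset\langle\eta,2\rho,\pi\rho\rangle$ and $T_0'\subset\langle\eta,-\pi,-\rho\rangle$. If $D=\rho$, then $\eta\notin T$.
\end{lemma}

\begin{proof}
Each of $g(x)=(x-\frac32\beta)^2-\frac14\Delta$ and $h(x)$ is a square plus a constant of odd valuation at $\alpha$. If the sum has even valuation, then the square is the dominant term. So all classes in $T_0$ and $T'_0$ are local squares at $\alpha$. Also $g(x)>0$, since $\Delta<0$. By Theorem~\ref{thm:descent} we have $T_0\subset\langle\eta,2,\pi,\rho\rangle$ and $T_0'\subset\langle-1,\eta,\pi,\rho\rangle$. The stated inclusions follow because $\eta\equiv1$ and $2\equiv\pi\equiv\rho\equiv-1$ modulo $\alpha$.

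Now let $D=\rho$, and suppose that $\rho x\sim g(x)\sim\eta$. Let $v$ be the valuation at $\rho$, so that $v(x)$ is odd and $v(g(x))$ is even. If $v(x)\ge3$ then $v(g(x))=1$, which is impossible. If $v(x)<0$ then $g(x)$ is a local square. If $v(x)=1$ then $-3\beta x+12\rho\equiv0\pmod{\rho^2}$, so $x/\rho\equiv4/\beta\equiv1\pmod\rho$ and $\rho x$ is a local square. Both conclusions contradict $\eta\equiv2\pmod\rho$.
\end{proof}

\subsection{Squares modulo 4}

The remaining conditions come from the inert prime $2$, whose valuation we now denote by $v$. Let $a\in\F_8$ be the residue of $\alpha$, so that
\[
a^3=a+1,\qquad a^4=a^2+a,\qquad a^5=a^2+a+1,\qquad a^7=1.
\]
The additive map $z\mapsto z^2+z$ on $\F_8$ has image $\{0,a,a^2,a^4\}$. In particular,
\begin{equation}\label{eq:AS}
z^2+z\notin\{1,a^3\}\qquad\text{for all }z\in\F_8.
\end{equation}

Every unit $u\in\Z_2[\alpha]^\times$ satisfies $u\equiv c^2(1+2\lambda(u))\pmod4$ for some unit $c$ and a unique $\lambda(u)\in\F_8$; here $u$ determines $c$ modulo $2$, and hence $c^2$ modulo $4$. The map $\lambda$ is a homomorphism to $(\F_8,+)$, so it kills squares. We have $\lambda(-1)=\lambda(3)=1$ and $\lambda(\pi)=\lambda(5)=0$. The identities
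\[
\alpha=\eta^{-2}(1+2\eta^2),\qquad3\eta=\alpha^3,\qquad\rho=\eta(1-2\eta^{-1}),\qquad\beta=\alpha^2(1-2\alpha^{-2})
\]
give, in turn,
\[
\lambda(\alpha)=a^2+1,\qquad\lambda(\eta)=a^2,\qquad\lambda(\rho)=a,\qquad\lambda(\beta)=a^5.
\]
Put $\mu=\lambda(\beta D)$. Then $\mu=a^5$ for $D=\pi$, and $\mu=a^3$ for $D=\eta\pi$.

\begin{lemma}\label{lem:dual}
We have $\dim T'_0\le1$, and $T_0'$ is trivial if $D\ne\rho$.
\end{lemma}

\begin{proof}
Let $(x,y)\in E'_D(K)$. If $v(x+3\beta)\le1$, then $h(x)/(x+3\beta)^2\equiv1\pmod4$. Otherwise $Dx\equiv\beta D\pmod4$. Hence $\lambda(T'_0)\subset\{0,\mu\}$. On $\eta,-\pi,-\rho$ the map $\lambda$ takes the $\F_2$-independent values $a^2,1,a+1$, so it is injective on $T'_0$. This proves the first claim. If $D\neq\rho$ then $\rho\nmid\Delta D^2$, so $T_0'\subset\langle\eta,-\pi\rangle$. In this case $\mu$ is not in the span of $a^2$ and $1$, which proves the second.
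\end{proof}

\begin{lemma}\label{lem:two}
If $D\ne\rho$, then every class in $T$ has even valuation at $2$. If $D=\pi$, then $\eta\notin T$.
\end{lemma}

\begin{proof}
It suffices to consider points $(x,y)\in E_D(K)$ with $x\ne0$. Put $x^*=12\rho/x$. Then $v(x)+v(x^*)=2$, and
\[
N=D(x+x^*-3\beta)=(Dy/x)^2
\]
is a square.

Suppose that $v(x)$ is odd. Then $v(x)=v(x^*)=1$, since otherwise $v(N)$ would be negative and odd. With $x=2u$ we get $N\equiv D(\beta+2(u+\rho/u))\pmod4$. The residues of $\beta$ and $\rho$ are $a^2$ and $a^3$, so $\lambda(N)=0$ reads $\bar u^2+\mu a^2\bar u+a^3=0$. Thus $z=\bar u/(\mu a^2)$ satisfies $z^2+z=1/(a\mu^2)$. This is $a^3$ for $D=\pi$ and $1$ for $D=\eta\pi$, contradicting \eqref{eq:AS}.

Now suppose that $D=\pi$ and $Dx\sim\eta$, so that $Dx^*\sim3\rho\eta$. One of $x,x^*$, say $x_1$, has valuation $-2k\le0$, and the other is divisible by $4$. The unit $4^kDx_1$ has $\kappa=\lambda(4^kDx_1)\in\{a^2,a^5\}$. For some $U,V\in\Z_2[\alpha]$ with $U$ a unit, we therefore have
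\[
4^kN\equiv4^kDx_1+4^k\beta D\equiv U^2(1+2\kappa)+V^2(1+2\mu)\pmod4.
\]
The left side is a square congruent to $(U+V)^2$ modulo $2$, and hence modulo $4$. So $\kappa\bar U^2+\bar U\bar V+\mu\bar V^2=0$. Then $z=\mu\bar V/\bar U$ satisfies $z^2+z=\kappa\mu\in\{1,a^3\}$, again contradicting \eqref{eq:AS}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ranks}]
If $D=\rho$ then $\pi\nmid B$, so Lemma~\ref{lem:odd} makes $T_0$ a proper subgroup of $\langle\eta,2\rho\rangle$. If $D\neq\rho$ then Lemmas~\ref{lem:odd} and~\ref{lem:two} give $T_0\subset\langle\eta,\pi\rho\rangle$, with strict inclusion for $D=\pi$. By \eqref{eq:rank} and Lemma~\ref{lem:dual}, the three ranks are at most $1+1$, $2+0$ and $1+0$.
\end{proof}

\section{Independence of points}\label{sec:independence}

We now work in $R=\Z_3[\alpha]$, with valuation $v$ normalised by $v(\alpha)=1$. Thus $R/3R=\F_3[\alpha]/(\alpha^3)$. Since $v(\Q_3^\times)=3\Z$, \emph{elements of $\Q_3(\alpha)$ whose valuations are distinct modulo $3$ are linearly independent over $\Q_3$.}

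Every $s\in S$ is a $3$-adic unit. Indeed, if $s\notin\Z_3$ then $F(s)G(s)$ is a square in $\Q_3$, whereas $5$ is not. If $s\in3\Z_3$ then $F(s)G(s)$ is divisible by $3$ exactly once. So $s\equiv\pm1\pmod3$.

\begin{proposition}\label{prop:independence}
Take two distinct elements of $S_D$, or three distinct elements which are not all congruent modulo $3$. Then the corresponding points $P_s\in E_D(K)$ are linearly independent over $\Z$.
\end{proposition}

\subsection{The logarithm modulo 3}

We use the parameter $t$ given by $x=-4/t^2$. By \eqref{eq:xs}, its value $t_s$ at $P_s$ is a square root of
\begin{equation}\label{eq:ts}
t_s^2=\frac{\beta-s}{s-\alpha}=-1+\frac1{\eta(s-\alpha)}.
\end{equation}
Modulo $3$, this is $\alpha^2$ if $s\equiv1$, and $1-\alpha$ if $s\equiv-1$. Since $(1-\alpha)^3\equiv1\pmod3$, Hensel's lemma lets us choose $t_s\in R$ with
\begin{equation}\label{eq:tsmod}
\begin{aligned}
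t_s&\equiv\alpha\pmod{\alpha^2}&&\text{if }s\equiv1\pmod3,\\
t_s&\equiv(1-\alpha)^{-1}\equiv1+\alpha+\alpha^2\pmod3&&\text{if }s\equiv-1\pmod3.
\end{aligned}
\end{equation}
In terms of $t$, the invariant differential $dx/y$ on $E_D$ is a constant multiple of $dL$, where
\[
L(t)=\int_0^t\bigl(1+\tfrac34(\beta u^2+\rho u^4)\bigr)^{-1/2}\,du.
\]
Note that this power series does not depend on $D$.

\begin{lemma}\label{lem:log}
The coefficients of $L$ lie in $R$ and tend to $0$, and $L(t)\equiv t+\beta t^3\pmod3$. For suitable choices of the signs of the $P_s$, every $\Z$-linear relation among the points $P_s$ with $s\in S_D$ also holds among the numbers $L(t_s)$.
\end{lemma}

\begin{proof}
Expand the integrand by the binomial theorem. The terms with $n=0,1$ contribute $t-\frac18\beta t^3-\frac3{40}\rho t^5$. The $n$th term is divisible by $3^n$, and by $27$ when $n=2$, since $\binom{-1/2}2=\frac38$. Integration divides its coefficients by integers at most $4n+1$. This bound is $9$ for $n=2$ and is less than $3^n$ for $n\ge3$. The first claim follows.

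Over a finite extension of $\Q_3(\alpha)$ containing $c=3^{1/4}$ and $\sqrt{-D}$, substituting $x=-4c^2\xi$ and rescaling $y$ turns $E_D$ into the integral model
\[
y^2=\xi^3+\tfrac14\beta c^2\xi^2+\tfrac14\rho\,\xi.
\]
The points with $v(\xi)<0$, together with $O$, make up its formal group, on which $\xi^{-1/2}=ct$ is a parameter. Every $P_s$ lies in this group, because $t_s\in R$. The formal logarithm is a homomorphism on this group \cite[Theorem~IV.6.4(a), Proposition~VII.2.2]{Silverman}. It is the integral of the invariant differential, so it is a non-zero constant multiple of $L(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:independence}]
By Lemma~\ref{lem:log} and \eqref{eq:tsmod},
\[
\begin{aligned}
v(L(t_s))&=1&&\text{if }s\equiv1\pmod3,\\
L(t_s)&\equiv-1+\alpha-\alpha^2\pmod3&&\text{if }s\equiv-1\pmod3.
\end{aligned}
\]
So the two residue classes of $s$ give logarithms of valuation $1$ and $0$, respectively.

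Now let $r\neq s$ in $S_D$ be congruent modulo $3$. We claim that the $\Q_3$-span of $L(t_r)$ and $L(t_s)$ also contains an element of valuation $2$ modulo $3$. We have $t_r\equiv t_s\pmod{\alpha^2}$, so
\[
\frac{L(t_s)-L(t_r)}{t_s-t_r}\equiv1+\beta(t_s-t_r)^2\equiv1\pmod3.
\]
Computing $t_s^2-t_r^2$ from \eqref{eq:ts}, we find that
\[
Q:=\frac{L(t_s)-L(t_r)}{r-s}\ \in\ \frac{1+3R}{\eta(s-\alpha)(r-\alpha)(t_s+t_r)}.
\]
If $s\equiv1$, then $v(Q)=-1$. If $s\equiv-1$, then the denominator is congruent to $2\eta^3t_s\equiv-t_s$ modulo $3$. In that case $Q\equiv-1+\alpha\pmod3$, and so $v(Q-L(t_s))=2$. This proves the claim.

Thus the span of the logarithms contains elements with two different valuations modulo $3$ in the case of two points, and with all three in the case of three points. The logarithms are therefore independent, and by Lemma~\ref{lem:log} so are the points.
\end{proof}

\subsection{The rational points}\label{ss:points}

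\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:twists}, $S_\rho$ contains $\{-1,4\}$ and $S_{\eta\pi}$ contains $\{2,-2\}$. Each of these pairs is incongruent modulo $3$. By Proposition~\ref{prop:independence}, a third element of either set would give three independent points on the corresponding curve. Likewise, an element of $S_\pi$ other than $1$ would give two independent points on $E_\pi$. Proposition~\ref{prop:ranks} rules out all of these possibilities. Hence $S=\{-1,4,2,-2,1\}$, and each of these values of $s$ gives two points of $X(\Q)$.
\end{proof}

\section{The Coleman--Iovita isomorphism and correspondences}\label{sec:CI}

We finish with Theorems~\ref{thm:pushpull} and~\ref{thm:bounds}. Our treatment of residues and of pullback on the components follows \cite{BDHS}. The saving comes from applying the trace map to the whole Mayer--Vietoris sequence. This makes it unnecessary to prove that the Coleman--Iovita isomorphism respects Poincar\'e duality, as is done in \cite[\S4.3]{BDHS}.

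\subsection{Description of the isomorphism}

We recall the construction from \cite{Coleman} and \cite[\S3.5]{CI}. Let $Y/\C_\ell$ be a smooth projective curve, and let $V$ be a semistable vertex set with $\#V\geq2$ and loopless skeleton $\Gamma$. An oriented edge $e$ gives an oriented open annulus $A_e$. A vertex $v$ gives a smooth projective residue curve $\bar Y_v$ and a wide open $W_v$, the component of $Y^{\mathrm{an}}\smallsetminus(V\smallsetminus\{v\})$ containing $v$. The Mayer--Vietoris sequence of the covering $(W_v)$ contains
\begin{equation}\label{eq:MV}
\bigoplus_v\rH^0_\dR(W_v)\to\bigoplus_e\rH^0_\dR(A_e)\to\rH^1_\dR(Y)\to\bigoplus_v\rH^1_\dR(W_v)\to\bigoplus_e\rH^1_\dR(A_e).
\end{equation}
Each $\rH^0_\dR$ is $\C_\ell$, and the residue identifies $\rH^1_\dR(A_e)$ with $\C_\ell$.

Restriction to overconvergent forms on the underlying affinoid identifies $\rH^1_\dR(W_v)$ with the Monsky--Washnitzer cohomology of $\bar Y_v$ minus the nodes. The classes with no residues form $\rH^1_\rig(\bar Y_v)$. This is also $\rH^1_\dR$ of the curve obtained by closing the ends of $W_v$ with discs, and its Poincar\'e pairing is given by the classical residue formula (see \cite[Proposition~4.10]{Besser})
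\begin{equation}\label{eq:cup}
\langle\omega_1,\omega_2\rangle=\sum_{e\text{ leaving }v}\Res_{A_e}\Bigl(\omega_2\int\omega_1\Bigr).
\end{equation}

The monodromy filtration $\rM_0\subset\rM_1\subset\rM_2=\rH^1_\dR(Y)$ is defined as follows: $\rM_1$ consists of the classes vanishing on all $A_e$, and $\rM_0$ of those vanishing on all $W_v$. The Coleman--Iovita isomorphism consists of the maps
\[
\rM_0\cong\rH^1(\Gamma,\C_\ell),\qquad\rM_1/\rM_0\cong\bigoplus_v\rH^1_\rig(\bar Y_v),\qquad\rM_2/\rM_1\cong\rH_1(\Gamma,\C_\ell)
\]
given by \eqref{eq:MV}, by restriction, and by $\omega\mapsto\sum_e\Res_{A_e}(\omega)\,e$, respectively.

\subsection{Compatibility with pullbacks and pushforwards}\label{ss:pushpull}

Let $f\colon Y\to Y'$ be finite. By \cite[Theorem~A]{ABBR} there are vertex sets as above with $V=f^{-1}V'$ and $\Gamma=f^{-1}\Gamma'$; we fix any such choice. Then $f$ induces a finite harmonic morphism $\Gamma\to\Gamma'$, which stretches each edge $e$ by an integer $d_e$, together with finite maps $\bar f_v\colon\bar Y_v\to\bar Y'_{f(v)}$. The maps on the homology of the graphs are given by
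\begin{equation}\label{eq:graph}
f_*e=f(e),\qquad f^*e'=\sum_{f(e)=e'}d_e\,e.
\end{equation}
Their transposes are, respectively, pullback and pushforward on the cohomology of the graphs. On rigid cohomology the maps are $\bar f_v^*$ and its Poincar\'e adjoint $\bar f_{v*}$.

\begin{proof}[Proof of Theorem~\ref{thm:pushpull}]
The preimage of $W'_{v'}$ is the disjoint union of the $W_v$ with $f(v)=v'$, and similarly for annuli. Pullback and pushforward on de Rham cohomology are induced by maps of complexes of sheaves $\Omega^\bullet_{Y'}\to f_*\Omega^\bullet_Y\to\Omega^\bullet_{Y'}$, the second being the trace. So they commute with restriction to the wide opens and annuli, and with all maps in \eqref{eq:MV}. In particular they preserve the filtration, and their effect on the graded pieces can be computed locally.

Let $e'=f(e)$. The map $A_e\to A'_{e'}$ has degree $d_e$, and pulls a parameter back to $ct^{d_e}(1+u)$, with $c$ constant, $t$ a parameter and $|u|<1$ \cite[Proposition~2.2]{BPR}. Since $\log(1+u)$ converges, pullback acts as $1$ on $\rH^0_\dR$ and as $d_e$ on $\rH^1_\dR$. Pullback followed by trace is multiplication by $d_e$, so the trace acts as $d_e$ on $\rH^0_\dR$ and as $1$ on $\rH^1_\dR$. These are the coefficients in \eqref{eq:graph} and its transposes. This proves both compatibilities in degrees $0$ and $2$.

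Let $v'=f(v)$. On underlying affinoids, $W_v\to W'_{v'}$ is an overconvergent lift of $\bar f_v$. It therefore induces $\bar f_v^*$, by the definition of pullback in Monsky--Washnitzer cohomology. Finally, write $f_*$ for the trace from $W_v$ to $W'_{v'}$, and let $\omega$ and $\omega'$ be forms on these spaces with no residues. Choose a primitive $u_{e'}$ of $\omega'$ on each end $A'_{e'}$. We have just seen that the trace preserves residues, so \eqref{eq:cup} and the projection formula give
\[
\langle f^*\omega',\omega\rangle=\sum_{e\text{ leaving }v}\Res_{A_e}\bigl((f^*u_{f(e)})\,\omega\bigr)=\sum_{e'\text{ leaving }v'}\Res_{A'_{e'}}(u_{e'}f_*\omega)=\langle\omega',f_*\omega\rangle.
\]
Hence the trace induces the adjoint of $\bar f_v^*$, which is $\bar f_{v*}$.
\end{proof}

\subsection{Norms and traces}\label{ss:bounds}

Let $Z\subset Y\times Y$ be effective. Horizontal and vertical components act as zero, so we discard them. Let $\tilde Z$ be the disjoint union of the normalisations of the other components, repeated according to multiplicity. Its projections $p_1,p_2$ to $Y$ have degrees at most $d_1,d_2$, and $Z_*=p_{2*}p_1^*$. Norms on graph homology refer to the pairing in which distinct edges are orthogonal and $\langle e,e\rangle$ is the length of $e$. The resulting inner product space does not depend on the skeleton.

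For a vertex $v$, let $\bar Z$ be the disjoint union of the residue curves at the points of $\tilde Z^{\mathrm{an}}$ sent to $v$ by both projections. The induced maps $\bar p_i\colon\bar Z\to\bar Y_v$ have degrees at most $d_i$, and $\tr_v(Z)$ is the trace of $\bar p_{2*}\bar p_1^*$ on $\rH^1$ of $\bar Y_v$. By the Lefschetz formula, this agrees with the definition by intersection numbers in \cite{BDHS}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The maps \eqref{eq:graph} are adjoint, and $f_*f^*=\deg f$. Summing over the components of $\tilde Z$, the same holds for $p_i$. So $p_{i*}$ and $p_i^*$ have norm at most $\sqrt{d_i}$, which gives the first bound.

For the second we use Weil's classical argument. The symmetric form $(\phi,\psi)\mapsto\tr(\phi\psi^\dagger)$ on $\Hom(\Jac\bar Z,\Jac\bar Y_v)$ is positive definite, where $\dagger$ is the Rosati adjoint \cite[\S21, Theorem~1]{Mumford}. For $\phi_i=\bar p_{i*}$ we have $\phi_i^\dagger=\bar p_i^*$, and so $\tr(\phi_i\phi_i^\dagger)=2g(v)\deg\bar p_i$. The Cauchy--Schwarz inequality now gives $|\tr(\phi_2\phi_1^\dagger)|\le2g(v)\sqrt{d_1d_2}$.
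\end{proof}

\begin{thebibliography}{ABBR15}

\bibitem[ABBR15]{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. \textbf{2} (2015).

\bibitem[BD18]{BD} J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points I: $p$-adic heights}, Duke Math. J. \textbf{167} (2018).

\bibitem[BDHS24]{BDHS} L.~A. Betts, J.~Duque-Rosero, S.~Hashimoto and P.~Spelier, \emph{Local heights on hyperelliptic curves and quadratic Chabauty}, arXiv:2401.05228.

\bibitem[Bes00]{Besser} A.~Besser, \emph{Syntomic regulators and $p$-adic integration II: $K_2$ of curves}, Israel J. Math. \textbf{120} (2000).

\bibitem[BPR13]{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013).

\bibitem[Bru03]{Bruin} N.~Bruin, \emph{Chabauty methods using elliptic curves}, J. Reine Angew. Math. \textbf{562} (2003).

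\bibitem[CI10]{CI} R.~Coleman and A.~Iovita, \emph{Hidden structures on semistable curves}, Ast\'erisque \textbf{331} (2010).

\bibitem[Col89]{Coleman} R.~Coleman, \emph{Reciprocity laws on curves}, Compositio Math. \textbf{72} (1989).

\bibitem[FW99]{FW} E.~V. Flynn and J.~L. Wetherell, \emph{Finding rational points on bielliptic genus $2$ curves}, Manuscripta Math. \textbf{100} (1999).

\bibitem[IT11]{IT} N.~Imai and T.~Tsushima, \emph{Cohomology of rigid curves with semi-stable coverings}, arXiv:1109.2824.

\bibitem[Mum70]{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Sil09]{Silverman} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[ST92]{ST} J.~H. Silverman and J.~Tate, \emph{Rational points on elliptic curves}, Springer, 1992.

\bibitem[Sto06]{Stoll06} M.~Stoll, \emph{Independence of rational points on twists of a given curve}, Compos. Math. \textbf{142} (2006).

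\bibitem[Sto15]{Stoll15} M.~Stoll, \emph{Chabauty without the Mordell--Weil group}, arXiv:1506.04286.

\end{thebibliography}

\end{document}
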